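\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=brown,linkcolor=brown,urlcolor=black}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Kab}{\mathcal{K}_{\operatorname{ab}}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\oa}{\mathsf{a}}
\newcommand{\ob}{\mathsf{b}}
\newcommand{\oc}{\mathsf{c}}
\newcommand{\od}{\mathsf{d}}

\begin{document}

\title[Torsion in the abelianized Johnson kernel]{An elementary proof that the abelianized Johnson kernel has torsion}
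\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The abelianization of the Johnson kernel of a surface of genus $g\geq 6$ is known to have torsion. This is due to Nozaki, Sato and Suzuki for closed surfaces, and to Faes and Massuyeau for surfaces with one boundary component. Both proofs depend on the computation of the rational abelianization, and on either the LMO functor or the action on the Malcev Lie algebra of the fundamental group.

We give a short proof that needs none of these tools and works for every $g\geq 3$. We write down a product of two commutators and show, by disk-pushing, that its class is killed by $24$. An intersection count in an infinite cyclic cover then shows that this class is not zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with at most one boundary component, and let $\calM=\calM(\Sigma)$ be its mapping class group. The kernel of the action of $\calM$ on $H:=H_1(\Sigma;\Z)$ is the \emph{Torelli group} $\calI$. It contains the \emph{Johnson kernel} $\calK$, the subgroup generated by the twists about separating simple closed curves. For $g\geq 3$, Johnson identified $\calK$ with the kernel of his homomorphism $\tau$ on $\calI$ \cite{Jo80,Jo85a}, and he computed the abelianization of $\calI$, torsion included \cite{Jo85b}.

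The abelianization $\Kab$ of $\calK$ has proved harder to understand. For closed surfaces, Dimca and Papadima showed that $\Kab\otimes\Q$ is finite-dimensional if $g\geq 4$ \cite{DP}. For $g\geq 6$ this vector space was determined by Dimca, Hain and Papadima \cite{DHP} and by Morita, Sakasai and Suzuki \cite{MSS}, on the basis of Hain's presentation of the Malcev Lie algebra of $\calI$ \cite{Hain}. More recently, Gaifullin proved that $\Kab$ is finitely generated in genus $3$ \cite{Gaifullin}.

Torsion in $\Kab$ was discovered by Nozaki, Sato and Suzuki \cite{NSS}, for closed surfaces of genus $g\geq 6$, by means of claspers and the LMO functor. Faes and Massuyeau \cite{FM} then gave a two-dimensional proof with explicit elements, and extended the result to the bordered case. Both proofs show that an element has finite order by checking that it vanishes in $\Kab\otimes\Q$. So they rely on \cite{Hain,DP,DHP,MSS} and, in the bordered case, on further results such as the finite generation of $\calK$ \cite{CEP}. To see that the element is not zero, \cite{FM} computes a fourth Johnson homomorphism modulo trees, using a symplectic expansion, the Kawazumi--Kuno formula \cite{KK} and the solution of Levine's conjecture \cite{CST12}.

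In this paper both steps are replaced by short computations, which also lower the bound on the genus. The case $g\geq 6$ of the following statement contains \cite[Theorem~A]{FM}.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $\Sigma$ be a compact connected oriented surface of genus $g\geq 3$ with $0$ or $1$ boundary component. Then $\Kab$ contains an element of order $2$.}
\medskip

Apart from textbook facts, the proof uses only Johnson's description of $\calK$ as the kernel of $\tau$, recalled in Theorem~\ref{th:Johnson}. It takes place in a subsurface of genus $3$, where we consider a product $D$ of two separating twists of opposite signs, a bounding pair map $X$ that commutes with $D$, and a Dehn twist $f$. They are defined in \eqref{eq:elements}. We write $[u,v]=uvu^{-1}v^{-1}$.

\medskip
\noindent\textbf{Theorem B.} \emph{For $\Sigma$ as in Theorem A, the class in $\Kab$ of}
$$
\varphi:=\big[X,\,fDf^{-1}\big]\,\big[fXf^{-1},\,D\big]\ \in\calK
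$$
\emph{has finite order. This order is even and divides $24$.}
\medskip

The idea behind the finiteness is that $f^nXf^{-n}$ commutes with $f^nDf^{-n}$ for every $n$. If both factors depended linearly on $n$, their commutator would be a quadratic polynomial in $n$ vanishing on $\Z$, and twice its leading coefficient would be zero. This coefficient is essentially $\varphi$. The three lemmas of \S\ref{sec:relations} supply the linearity that is needed, after multiplication by $12$. The non-triviality comes from a parity criterion, proved in \S\ref{sec:cover}, for the action of $\calK$ on the homology of an infinite cyclic cover. The theorems are deduced in \S\ref{sec:proofs}.

Several ingredients come from earlier work. The group $\Kab$ is studied as a module over $\calI/\calK$ in \cite{DP,DHP} and, with integer coefficients, in \cite{Gaifullin}. Disk-pushing subgroups are a standard source of relations among separating twists; see for instance \cite{Putman}. The intersection form of \S\ref{sec:cover}, and the formula for a separating twist in terms of it, are specializations of those used by Papakyriakopoulos \cite{Pap}, Suzuki \cite{Suzuki}, and Church and Pixton \cite{CP}. Finally, we learned from \cite{NSS,FM} where to look for torsion; see Remark~\ref{rem:comparison}.

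\section{The action on an infinite cyclic cover and a parity criterion} \label{sec:cover}

In this section $\Sigma$ may be closed or bordered. The class of $k\in\calK$ in $\Kab$ is denoted by $\{k\}$, and $\Kab$ is written additively.

\subsection{The equivariant intersection form}

Fix a surjective homomorphism $\chi:H\to\Z$. Let $\widetilde\Sigma\to\Sigma$ be the corresponding cover, and let $z$ be the generator of the deck group such that a lift of a loop $w$ goes from a point to its image under $z^{\chi(w)}$. Then $\tH:=H_1(\widetilde\Sigma;\Z)$ is a $\Z[z^{\pm1}]$-module. By the exact sequence of an infinite cyclic cover \cite{Milnor},
\begin{equation} \label{eq:Wang}
\ker\big(\tH\longrightarrow H\big)=(z-1)\tH .
\end{equation}
The intersection number of $\widetilde\Sigma$ gives a form
$$
\langle u,v\rangle:=\sum_{k\in\Z}(u\cdot z^kv)\,z^k\ \in\Z[z^{\pm1}] \qquad (u,v\in\tH).
$$
It is $\Z[z^{\pm1}]$-linear in $u$ and satisfies $\langle v,u\rangle=-\overline{\langle u,v\rangle}$, where the bar exchanges $z$ and $z^{-1}$. An element of $\calI$ lifts to $\widetilde\Sigma$, uniquely up to a power of $z$. Its lifts commute with $z$ and preserve the form.

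A simple closed curve $\delta$ with $\chi(\delta)=0$ lifts to pairwise disjoint closed curves $z^k\tilde\delta$, so that $\langle\tilde\delta,\tilde\delta\rangle=0$. Fix one such curve $\beta$. For every separating curve $\delta$, set
$$
q(\delta):=\langle\tilde\delta,\tilde\beta\rangle\,\overline{\langle\tilde\delta,\tilde\beta\rangle}\ \in\Z[z^{\pm1}].
$$
This does not depend on the lifts or on the orientations.

To compute $q$, take a base point off $\beta$ and a point above it. For a based loop $w$ with lift $\tilde w$ starting at that point, put $p(w):=\sum_k(\tilde w\cdot z^k\tilde\beta)\,z^k$. Then $q(\delta)=p(w)\overline{p(w)}$ if $w$ is freely homotopic to $\delta$. Moreover $p$ is a \emph{crossed homomorphism}, meaning that
\begin{equation} \label{eq:crossed}
p(uw)=p(u)+z^{\chi(u)}p(w); \quad\text{hence}\quad p(uwu^{-1})=\big(1-z^{\chi(w)}\big)\,p(u)+z^{\chi(u)}p(w).
\end{equation}

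\subsection{The parity criterion}

Let $\mathfrak a$ be the ideal of $\Z[z^{\pm1}]$ generated by $2(z-1)^4$ and $(z-1)^5$, and set
$$
N:=(z-1)(z^{-1}-1)=-z^{-1}(z-1)^2 .
$$
Note that no odd multiple of $N^2$ lies in $\mathfrak a$.

\begin{proposition} \label{prop:parity}
Let $\delta_1,\dots,\delta_r$ be separating curves, let $\varepsilon_i=\pm1$, and let $\delta'_i$ be the image of $\delta_i$ under some element of $\calI$. If $\sum_i\varepsilon_i\big(\{T_{\delta'_i}\}-\{T_{\delta_i}\}\big)=0$ in $\Kab$, then
$$
\sum_i\varepsilon_i\big(q(\delta'_i)-q(\delta_i)\big)\in\mathfrak a .
$$
\end{proposition}

\begin{proof}
Two endomorphisms of $\tH$ are said to be congruent modulo $(z-1)^n$ if their difference takes values in $(z-1)^n\tH$.

Let $\delta$ be separating. By \eqref{eq:Wang} we can write $\tilde\delta=(z-1)v$, and $\langle v,v\rangle=0$. The twist $T_\delta$ lifts to the product of the twists about the curves $z^k\tilde\delta$. With the appropriate sign convention for intersection numbers, this lift acts on $\tH$ by $L_\delta(u)=u+\langle u,\tilde\delta\rangle\,\tilde\delta$. In other words,
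$$
L_\delta^{\pm1}=1\pm N\,U_\delta, \quad\text{where}\quad U_\delta(u):=\langle u,v\rangle\,v, \quad U_\delta^2=0, \quad N\langle U_\delta\tilde\beta,\tilde\beta\rangle=-q(\delta).
$$

Suppose that $\delta'=Y(\delta)$ with $Y\in\calI$. For $\delta'$ we may use $v':=\widetilde Y(v)$, and $v'-v\in(z-1)\tH$ by \eqref{eq:Wang}. So $U_{\delta'}-U_\delta$ and $U_{\delta'}U_\delta$ both vanish modulo $z-1$. It follows that $L_{\delta'}L_\delta^{-1}$ is congruent to $1+N(U_{\delta'}-U_\delta)$ modulo $(z-1)^5$, and to $1$ modulo $(z-1)^3$. Therefore the product $\Phi:=\prod_i(L_{\delta'_i}L_{\delta_i}^{-1})^{\varepsilon_i}$ satisfies
\begin{equation} \label{eq:Phi}
\langle\Phi\tilde\beta,\tilde\beta\rangle\equiv-\sum_i\varepsilon_i\big(q(\delta'_i)-q(\delta_i)\big) \mod (z-1)^5 .
\end{equation}

Let $G$ be the group generated by all the $L_\delta$. Each of its elements preserves the form and can be written $1+NU$ with $U$ linear over $\Z[z^{\pm1}]$. Consequently $\langle Uu,u'\rangle=-\langle u,Uu'\rangle$ at $z=1$. For two elements of $G$ we have
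$$
[1+NU,\,1+NU']\equiv 1+N^2(UU'-U'U) \mod (z-1)^6,
$$
and at $z=1$, where the form is skew-symmetric,
$$
\big\langle(UU'-U'U)\tilde\beta,\tilde\beta\big\rangle=-\langle U'\tilde\beta,U\tilde\beta\rangle+\langle U\tilde\beta,U'\tilde\beta\rangle=2\,\langle U\tilde\beta,U'\tilde\beta\rangle .
$$
The terms $N^2(UU'-U'U)$ add up modulo $(z-1)^6$ when commutators are multiplied. Hence $\langle\Psi\tilde\beta,\tilde\beta\rangle\in\mathfrak a$ for every $\Psi\in[G,G]$.

By hypothesis, $\Phi$ is induced by a lift of an element of $[\calK,\calK]$. As $\calK$ is generated by separating twists, another lift of this element induces some $\Psi\in[G,G]$. Thus $\Phi=z^k\Psi$ for some $k$, and the left-hand side of \eqref{eq:Phi} lies in $\mathfrak a$.
\end{proof}

\section{Three relations in the abelianized Johnson kernel} \label{sec:relations}

Throughout this section the surface is $\Sigma_3$, of genus $3$ with one boundary component, and $H$, $\calM$, $\calI$, $\calK$ refer to it.

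\subsection{The surface of genus three} \label{subsec:model}

Take a disk with six holes in a row, as in Figure~\ref{fig:disk}. We obtain $\Sigma_3$ by gluing the boundary of hole $2i-1$ to that of hole $2i$ by a reflection, for $i=1,2,3$. Let $x_i$ be the loop that goes from the base point to hole $i$ along a straight tail, turns clockwise around the hole, and comes back. For $i\leq j$, let $\gamma_{ij}$ be the round curve enclosing the holes $i,i+1,\dots,j$, and let $T_{ij}$ be the twist about it. We orient $\Sigma_3$ so that
\begin{equation} \label{eq:Artin}
T_{ij}(x_k)=(x_i\cdots x_j)\,x_k\,(x_i\cdots x_j)^{-1}\ \text{ if } i\leq k\leq j, \qquad T_{ij}(x_k)=x_k\ \text{ otherwise}.
\end{equation}
The mapping classes of Theorem B are
\begin{equation} \label{eq:elements}
D:=T_{34}\,T_{56}^{-1}\in\calK, \qquad X:=T_{24}\,T_{22}^{-1}\in\calI, \qquad f:=T_{45}.
\end{equation}
The curves defining $X$ are disjoint from those defining $D$, so $X$ and $D$ commute.

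\begin{figure}[ht]
\begin{tikzpicture}[x=1.4cm,y=1cm]
\draw[thick,rounded corners=16pt] (0.2,-1.9) rectangle (6.9,1.6);
\foreach \i in {1,...,6} {
  \draw[gray!60] (3.5,-1.9) -- (\i,-0.2);
  \draw[fill=gray!20] (\i,0) circle (0.2cm);
  \node at (\i,0) {\scriptsize $\i$};
}
\fill (3.5,-1.9) circle (1.5pt);
\draw[thick] (3.5,0) ellipse (1.19cm and 0.45cm);
\draw[thick] (5.5,0) ellipse (1.19cm and 0.45cm);
\draw[thick,dashed] (4.5,0) ellipse (1.1cm and 0.7cm);
\draw[thick,rounded corners=12pt] (1.6,-0.95) rectangle (4.5,0.95);
\draw[very thick,brown] (5.143,0) -- (5.857,0);
\node at (3.2,0.63) {\small $\gamma_{34}$};
\node at (6.15,0.55) {\small $\gamma_{56}$};
\node at (5.0,0.82) {\small $\gamma_{45}$};
\node at (2.2,1.17) {\small $\gamma_{24}$};
\node[brown] at (5.58,0.21) {\small $\beta$};
\end{tikzpicture}
\caption{The surface $\Sigma_3$ cut along three curves. The tails of the loops $x_i$ are in gray. The curve $\beta$ is used in \S\ref{subsec:nontrivial}.}
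\label{fig:disk}
\end{figure}

Set $a:=x_3$, $c:=x_5$ and $e:=x_2$. Let $b$ be the loop that follows the tail of $x_4$, crosses from hole $4$ to hole $3$ through the gluing, and returns along the tail of $x_3$. Define $d$ in the same way with holes $6$ and $5$. Then $x_4=ba^{-1}b^{-1}$ and $x_6=dc^{-1}d^{-1}$, so that $\gamma_{34}$ and $\gamma_{56}$ represent $[a,b]$ and $[c,d]$. With $\kappa:=x_4x_5=ba^{-1}b^{-1}c$, we have
\begin{equation} \label{eq:f}
f(a)=a, \qquad f(\kappa)=\kappa, \qquad f(b)=\kappa b, \qquad f^{-1}(b)=\kappa^{-1}b=c^{-1}ba .
\end{equation}
We use the same letters for loops and for their homology classes. In $H$, both $f$ and $T_{23}$ fix $a$, $c$ and $e$, while $f(b)=b+c-a$ and $T_{23}(b)=b-e-a$.

\begin{theorem}[Johnson \cite{Jo80,Jo85a}] \label{th:Johnson}
There is an $\calM$-equivariant homomorphism $\tau:\calI\to\Lambda^3H$ with kernel $\calK$. If two curves $\gamma,\gamma'$ cobound a subsurface of genus $1$, and $(u,v)$ is a symplectic basis for a handle in this subsurface, then $\tau(T_\gamma T_{\gamma'}^{-1})=\pm[\gamma]\wedge u\wedge v$.
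\end{theorem}

We regard mapping classes as operators on $\Kab$, acting by conjugation. By Theorem~\ref{th:Johnson}, the operator defined by an element of $\calI$ depends only on its image under $\tau$. In particular, all such operators commute. Set
$$
Y:=[f,X]\in\calI, \qquad \Delta:=\{D\}=\{T_{34}\}-\{T_{56}\}\in\Kab .
$$
We have $\tau(X)=\pm\,e\wedge a\wedge b$, hence $\tau(Y)=\pm\,e\wedge a\wedge c$. By equivariance, we get the following identities between operators:
\begin{equation} \label{eq:XY}
fY=Yf, \qquad f^nXf^{-n}=Y^nX \quad (n\in\Z).
\end{equation}

\subsection{Disk-pushing in genus two}

Let $S\subset\Sigma_3$ be the subsurface of genus $2$ bounded by $\gamma_{36}$. Cap it with a disk and move the base point to the center of that disk. The resulting fundamental group is $\pi=\langle a,b,c,d\mid[a,b][c,d]\rangle$.

We recall the content of the Birman exact sequence \cite[\S4.2]{Primer}. Each $w\in\pi$ has a \emph{disk-pushing map} $\hat w\in\calM(S)$, which induces conjugation by $w$ on $\pi$. It is well defined up to a power of the central element $T_{36}$. Up to such powers, $w\mapsto\hat w$ is an $\calM(S)$-equivariant homomorphism and, when $w$ is simple, $\hat w$ is the product of two opposite twists about the curves running on either side of $w$.

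Every $\hat w$ lies in $\calI$, and $T_{36}$ lies in $\calK$. So $w$ defines an operator $\mathsf w$ on $\Kab$, which depends only on the homology class of $w$. Since twists about disjoint curves commute,
\begin{equation} \label{eq:fix}
\oa,\ob\ \text{ fix }\{T_{56}\}, \qquad \oc,\od\ \text{ fix }\{T_{34}\}, \qquad \oa,\ob,\oc,\od\ \text{ fix }\{T_{36}\}.
\end{equation}
Note also that $f$ commutes with $\oa$ and $\oc$.

For $u,v\in\pi$, the commutator $[\hat u,\hat v]$ is well defined and lies in $\calK$. Let $C(u,v)\in\Kab$ be its class. The map $C$ is $\calM(S)$-equivariant, and it satisfies $C(u,u)=0$, $C(v,u)=-C(u,v)$ and
\begin{gather}
C(u,vw)=C(u,v)+\mathsf v\,C(u,w), \label{eq:product}\\
(\mathsf u-1)\,C(v,w)+(\mathsf v-1)\,C(w,u)+(\mathsf w-1)\,C(u,v)=0. \label{eq:Jacobi}
\end{gather}
Indeed, \eqref{eq:product} is the usual expansion of a commutator. Writing $vw=[v,w]\,wv$ gives $C(u,vw)=(\mathsf u-1)\,C(v,w)+C(u,wv)$, which expands to \eqref{eq:Jacobi}. Finally, $[a,b]$ is a simple loop that runs between $\gamma_{34}$ and $\gamma_{56}$, so that
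\begin{equation} \label{eq:Cab}
C(a,b)\in\pm\Delta+\Z\,\{T_{36}\}.
\end{equation}

\begin{lemma} \label{lem:recurrence}
With $t:=\oa^{-1}\oc$, we have $(f-1)(f-t)\,\Delta=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:f} and \eqref{eq:product}, $f\,C(a,b)=C(a,\kappa b)=C(a,\kappa)+t\,C(a,b)$. Thus $(f-t)\,C(a,b)=C(a,\kappa)$, and this is fixed by $f$. We conclude with \eqref{eq:Cab}, since $f$ and $t$ fix $\{T_{36}\}$.
\end{proof}

\begin{lemma} \label{lem:square}
We have $3\,(\oc-1)^2\{T_{56}\}=0$.
\end{lemma}

\begin{proof}
Set
$$
m:=(\oc-1)\,C(a,b), \qquad Z:=(\oc-1)\,m, \qquad \mu(w):=(\oc-1)\,C(c,w).
$$
By \eqref{eq:fix} and \eqref{eq:Cab}, $m=\pm(\oc-1)\{T_{56}\}$. So $m$ is fixed by $\oa$ and $\ob$, and we must prove that $3Z=0$. By \eqref{eq:f} and \eqref{eq:product},
$$
f^{-1}m=(\oc-1)\,C(a,c^{-1}ba)=\oc^{-1}\big(m+\mu(a)\big).
$$
This element is fixed by $f^{-1}\oa f=\oa$ and by $f^{-1}\ob f=\oc^{-1}\ob\oa$, hence also by $\oc^{-1}\ob$. Therefore
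\begin{equation} \label{eq:Z1}
\oa\,\mu(a)=\mu(a) \qquad\text{and}\qquad Z=(\ob-\oc)\,\mu(a).
\end{equation}

The automorphisms $(a,b)\mapsto(ab,a^{-1})$ and $(a,b)\mapsto(aba^{-1},a^{-1})$ of the free group on $a,b$ fix $[a,b]$. They are therefore induced by mapping classes $h_1$ and $h_2$ of the handle bounded by $\gamma_{34}$. These fix $c$ and $\{T_{56}\}$, so they fix $Z$, and $h_i\,\mu(w)=\mu(h_i(w))$. Applying them to \eqref{eq:Z1} gives
\begin{equation} \label{eq:Z2}
Z=(\oa^{-1}-\oc)\,\mu(ab)=(\oa^{-1}-\oc)\,\mu(aba^{-1}).
\end{equation}
By \eqref{eq:product} we have $\mu(aba^{-1})=\mu(ab)-\ob\,\mu(a)$. So $(\oa^{-1}-\oc)\,\mu(a)=0$, which means that $\oc$ fixes $\mu(a)$. Applying $h_1$, we see that $\oc$ also fixes $\mu(ab)=\mu(a)+\oa\,\mu(b)$. Now \eqref{eq:Z1} and \eqref{eq:Z2} become
$$
Z=(\ob-1)\,\mu(a) \qquad\text{and}\qquad Z=(\oa^{-1}-1)\,\mu(ab)=(1-\oa)\,\mu(b).
$$
Finally, take $(u,v,w)=(c,a,b)$ in \eqref{eq:Jacobi} and multiply by $\oc-1$:
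\[
0=Z+(1-\oa)\,\mu(b)+(\ob-1)\,\mu(a)=3Z. \qedhere
\]
\end{proof}

\subsection{Using the third handle}

The last relation is obtained by polarizing Lemma~\ref{lem:square}.

\begin{lemma} \label{lem:E}
The element $E:=12\,(Y-1)\,\Delta$ is fixed by $\oa$, $\oc$ and $Y$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:Johnson}, $\tau(\hat c)=\pm\,c\wedge a\wedge b$. The twist $T_{23}$ changes this by $\pm\,c\wedge a\wedge e=\pm\tau(Y)$, and it fixes $\tau(Y)$. So $T_{23}$ and its inverse conjugate the operator $\oc$ to $\oc Y$ and $\oc Y^{-1}$, in some order. They also fix $\{T_{56}\}$. Hence Lemma~\ref{lem:square} implies that
$$
(\oc Y^n-1)^2\cdot3\{T_{56}\}=0 \qquad\text{for } n=-1,0,1.
$$
We compute in the commutative ring generated by $\oc^{\pm1}$ and $Y^{\pm1}$, modulo the annihilator of $3\{T_{56}\}$. The elements $\xi:=\oc-1$ and $\eta:=\oc Y-1$ have square zero, so that
$$
\oc Y^{-1}=(1+\xi)^2(1+\eta)^{-1}=1+2\xi-\eta-2\xi\eta, \qquad 0=(\oc Y^{-1}-1)^2=-4\xi\eta .
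$$
Since $Y-1=\oc^{-1}(\eta-\xi)$, we obtain $4(\oc-1)(Y-1)=4(Y-1)^2=0$. Thus $12\,(Y-1)\{T_{56}\}$ is fixed by $\oc$ and $Y$. It is fixed by $\oa$ as well, by \eqref{eq:fix}.

The half-turn of the disk bounded by $\gamma_{36}$ defines a mapping class of $S$ that exchanges $\gamma_{34}$ with $\gamma_{56}$. In homology it exchanges $a$ with $-c$ and fixes $e$. So it conjugates the operators $\oa,\oc,Y$ to $\oc^{-1},\oa^{-1},Y^{-1}$. It follows that $12\,(Y^{-1}-1)\{T_{34}\}$ is fixed by $\oa$, $\oc$ and $Y$, and so is $12\,(Y-1)\{T_{34}\}$.
\end{proof}

\section{Proofs of Theorem A and Theorem B} \label{sec:proofs}

Let $\Sigma$ have genus $g\geq3$ and at most one boundary component. We embed $\Sigma_3$ in $\Sigma$ and extend mapping classes by the identity. This sends $\calI(\Sigma_3)$ to $\calI(\Sigma)$ and $\calK(\Sigma_3)$ to $\calK(\Sigma)$.

\subsection{Proof of Theorem A}

Assume Theorem B. Then $\{\varphi\}$ generates a finite cyclic subgroup of $\Kab$ of even order, and this subgroup contains an element of order $2$. \qed

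\subsection{Proof of Theorem B}

Set $X':=fXf^{-1}\in\calI(\Sigma_3)$. By the definition of $\varphi$,
\begin{equation} \label{eq:phi}
\{\varphi\}=(X-1)\,f\Delta+(X'-1)\,\Delta .
\end{equation}

\subsubsection{The class of $\varphi$ is killed by $24$}

It suffices to prove this in $\Sigma_3$. We know that $X\Delta=\Delta$. By Lemma~\ref{lem:E}, we have $12\,(Y^n-1)\Delta=nE$ for all $n\in\Z$. Hence \eqref{eq:XY} gives
\begin{equation} \label{eq:key}
12\,(X-1)\,f^n\Delta=12\,f^n\,(Y^{-n}X-1)\,\Delta=-n\,f^nE .
\end{equation}
Lemma~\ref{lem:recurrence} says that $f^2\Delta-(1+t)f\Delta+t\Delta=0$. Apply $12\,(X-1)$ to this relation. The operator $t$ commutes with $X$ and $f$, and it fixes $E$ by Lemma~\ref{lem:E}. So we get $-2f^2E+2fE=0$, that is,
$$
2\,(1-f)\,E=0 .
$$
On the other hand, $X'$ acts as $YX$, so \eqref{eq:phi} and \eqref{eq:key} give $12\,\{\varphi\}=-fE+E$. Therefore $24\,\{\varphi\}=0$.

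\subsubsection{No odd multiple of the class of $\varphi$ is zero} \label{subsec:nontrivial}

We now work in $\Sigma$. Let $\beta$ be the closed curve formed by the segment between holes $5$ and $6$ in Figure~\ref{fig:disk}. The classes of $e$, $a$, $c$ and $\beta$ are part of a basis of $H$. So we can choose $\chi$ with $\chi(\beta)=0$ and
$$
\big(\chi(x_2),\dots,\chi(x_6)\big)=(1,-1,1,0,0).
$$
Write $\gamma:=\gamma_{34}$ and $\gamma':=\gamma_{56}$. Then \eqref{eq:phi} is a sum of four differences of the kind considered in Proposition~\ref{prop:parity}, and the corresponding polynomial is
$$
Q:=\big(q(Xf\gamma)-q(f\gamma)\big)-\big(q(Xf\gamma')-q(f\gamma')\big)+\big(q(X'\gamma)-q(\gamma)\big)-\big(q(X'\gamma')-q(\gamma')\big).
$$

Let $F$ be the fundamental group of the six-holed disk, which is free on the $x_i$. Both $f$ and $X$ act on $F$ by \eqref{eq:Artin}, and they preserve $\chi|_F$. So the composite of $p|_F$ with any word in $f$ and $X$ again satisfies \eqref{eq:crossed}. The loops $x_1,\dots,x_4$ miss $\beta$, the loop $x_5$ crosses it once, and $x_5x_6$ can be homotoped off it. For a suitable choice of $\tilde\beta$, the values of $p$ are thus those in the first row of the table below.

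The map $X$ fixes $x_1,x_5,x_6$, and it sends $x_2,x_3,x_4$ to words in $x_2,x_3,x_4$. Hence $p\circ X=p$ on $F$, and the first two differences in $Q$ vanish. For the other two, we compute $p\circ X'$ one factor at a time:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccccc}
 & x_2 & x_3 & x_4 & x_5 & x_6\\ \hline
p & 0 & 0 & 0 & 1 & -1\\
p\circ f & 0 & 0 & z(1-z) & z & -1\\
p\circ fX & z(1-z)^2 & -(1-z)^2 & z(1-z) & z & -1\\
p\circ fXf^{-1} & z(1-z)^2 & -(1-z)^2 & 0 & 1 & -1
\end{array}
$$
Each row follows from the previous one by \eqref{eq:Artin} and \eqref{eq:crossed}. The values taken on the three conjugating loops are
$$
p(x_4x_5)=z, \qquad (p\circ f)(x_2x_3x_4)=z(1-z), \qquad (p\circ fX)\big((x_4x_5)^{-1}\big)=-1 .
$$
The curves $\gamma$ and $\gamma'$ represent $x_3x_4$ and $x_5x_6$. From the first and last rows we read
$$
p(x_3x_4)=p(x_5x_6)=p\big(X'(x_5x_6)\big)=0, \qquad p\big(X'(x_3x_4)\big)=-(1-z)^2 .
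$$
Therefore $Q=q(X'\gamma)=N^2$. If $n$ is a positive odd integer, then $nQ\notin\mathfrak a$, so $n\{\varphi\}\neq0$ by Proposition~\ref{prop:parity}. This completes the proof of Theorem B. \qed

\subsection{Complements}

\begin{remark}
For closed surfaces, the bound $g\geq3$ in Theorem A is sharp. The Johnson kernel is trivial if $g\leq1$. If $g=2$, it is a free group by a theorem of Mess \cite{Mess}, so its abelianization has no torsion. \hfill$\blacksquare$
\end{remark}

\begin{remark} \label{rem:comparison}
The first torsion element of \cite{FM} is a commutator $[i,k]$, where $k\in\calK$ and $\tau(i)$ is the wedge product of three disjoint meridians. The class $(Y-1)(1-f)\Delta$, whose multiple by $12$ is $12\,\{\varphi\}$, has the same shape. Proposition~\ref{prop:parity} is modelled on the mod $2$ invariants of degree four used in \cite{NSS,FM}, which are related to the higher-order Sato--Levine invariants of \cite{CST16}. Lemmas~\ref{lem:square} and~\ref{lem:E} are integral instances of a fact that follows for $g\geq6$ from \cite{DHP,MSS,FM}: the square of the augmentation ideal of $\calI/\calK$ kills $\Kab\otimes\Q$. None of these comparisons is used above. \hfill$\blacksquare$
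\end{remark}

\begin{remark}
We have not determined the exact order of $\{\varphi\}$. Nor do we reprove the other results of \cite{FM}, such as the description of $\Kab\otimes\Q$ in the bordered case and the lower bounds on the size of the torsion subgroup. \hfill$\blacksquare$
\end{remark}

\end{document}
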